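\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\SM}{\operatorname{SM}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{^{\rm T}}
\newcommand{\fa}{\mathfrak a}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{data}[theorem]{Data}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
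\numberwithin{equation}{theorem}

\begin{document}

\title[Gorenstein algebras and the centroid]{A short proof of the structure theorem for Artinian Gorenstein algebras of embedding dimension four and socle degree three.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a polynomial ring in four variables over any field and let $P/I$ be a graded Gorenstein algebra with Hilbert function $(1,4,4,1)$. El Khoury and Kustin showed that $I$ needs $6$, $7$, or $9$ generators, that $P/I$ is a hypersurface section of a codimension three Gorenstein ring in the first case, and that $I$ is a sum of linked perfect ideals in the other two. They also wrote down the minimal resolution.

We give a short proof of these results. It uses neither the theorem on the weak Lefschetz property for these algebras nor the theory of Gorenstein-linear resolutions. The three cases are separated by the centroid of the Macaulay inverse system, a commutative algebra whose dimension turns out to be $1$, $2$, or $4$.
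\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

Throughout, $k$ is any field, $P$ is the symmetric algebra of a four-dimensional vector space $U$ over $k$, and $A=P/I$ is a standard graded Artinian Gorenstein algebra of embedding dimension four and socle degree three.

For $k$ algebraically closed of characteristic zero, Macias Marques, Veliche, and Weyman \cite{MVW} found the structure of $I$ by working through normal forms of the inverse system. Abdallah and Schenck \cite{AS} independently found the Betti numbers. El Khoury and Kustin \cite{EK} removed the hypotheses on $k$. Their proof has two large inputs. One is Kustin's theorem \cite{K} that $A$ has the weak Lefschetz property unless it is one particular algebra in characteristic two. The other is the description of Gorenstein-linear resolutions in \cite{EKK3}. The proof also uses complexes of J\'ozefiak and of Brown, and a long list of identities among the coefficients of the inverse system.

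We prove their theorem without any of these. The $3\times 3$ symmetric matrix $\SM$ in the statement is the one introduced in \cite{EK}; it is recalled in Section~\ref{sSM}.

\begin{theorem}\label{main}
Let $n$ be the minimal number of generators of $I$.
\begin{enumerate}[\rm(a)]
\item The number $n$ is $6$, $7$, or $9$, and the minimal resolution of $A$ has the form
\begin{equation}\label{betti}
0\to P(-7)\to \begin{matrix}P(-4)^{n-6}\\ \oplus\\ P(-5)^6\end{matrix}
\to \begin{matrix}P(-3)^{n-1}\\ \oplus\\ P(-4)^{n-1}\end{matrix}
\to \begin{matrix}P(-2)^{6}\\ \oplus\\ P(-3)^{n-6}\end{matrix}\to P.
\end{equation}
\item If $\SM$ is formed using any weak Lefschetz element of $A$, then $n$ is $9$, $7$, or $6$ according as the rank of $\SM$ is zero, one, or at least two.
\item If $n$ is $9$ or $7$, then $I=J+J'$ for geometrically linked homogeneous perfect ideals $J$ and $J'$ of grade three. The minimal resolution $G$ of $P/J$ has ranks $(1,6,8,3)$ or $(1,5,6,2)$, respectively, and the minimal resolution of $A$ is the mapping cone of a map from the shifted dual of $G$ to $G$.
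\item If $n=6$, then $I=J+(f)$, where $P/J$ is Gorenstein of codimension three and $f$ is a quadric that is regular on $P/J$.
\item The generators of $I$ and the matrices of {\rm(\ref{betti})} are obtained from the inverse system as described in Theorems~{\rm\ref{m9}}, {\rm\ref{m7}}, and {\rm\ref{m6}}.
\end{enumerate}
\end{theorem}

The inverse system is a symmetric trilinear form on $U$. Its centroid $C$ is a commutative algebra of operators on $U$, and $n=5+\dim C$. Linear algebra shows that there are three possibilities (Theorem~\ref{tri}); this gives (a), and (b) is Proposition~\ref{pSM}.
\begin{itemize}
\item If $\dim C=4$, then $U$ is a ring and the quadrics of $I$ are its multiplication table (Theorem~\ref{t9}).
\item If $\dim C=2$, then $C$ contains an operator of rank one, and $I$ is generated by the entries of $\ell v$ and $Mv$ together with $\det M$. Here $\ell$ is a linear form, and $v$ and $M$ are $3\times1$ and $3\times3$ matrices of linear forms (Theorem~\ref{t7}). The exceptional algebra of \cite{K} belongs to this case and needs no separate treatment.
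\item If $C=k$, then we must show that the linear syzygies of $I$ involve only five of the six quadrics. This is a closed condition, and it is evident for a sum of five cubes (Theorem~\ref{t6}).
\end{itemize}
In \cite{EK}, assertion (c) is verified by identifying $I/J$ with the canonical module of $P/J$. We also produce $J'$ and the linking regular sequence. The matrices are collected in Section~\ref{sM}, on which (a)--(d) do not depend.

Several ingredients are known. The centroid is due to Harrison \cite{Ha}, and its relation to the generators of $I$ is due to Kleppe \cite{Kl}; see also \cite{BBKT,CFJ}. We include the proof. Linear forms of rank one are the starting point of the classification in \cite{MVW}, and the ideals of Theorem~\ref{t7} have the shape of the seven-generated ideals of Kustin and Miller \cite{KM}. The pair of conics in the proof of Theorem~\ref{t9} comes from the theory of covers of degree four \cite{CE}. The density of sums of five cubes is the easy part of Sylvester's pentahedral theorem, and Micha{\l}ek and Moon \cite[Lemma~3.2]{MM} observed that the linear syzygies of a general cubic single out five quadrics. Assertion (d) is also a case of a general theorem of \cite{CGNW} when $k$ is quadratically closed of characteristic different from two; we do not use that theorem. The formulas in Theorems~\ref{m9} and \ref{m6}(b) are in substance those of \cite{EK}, with a shorter verification.

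\section{Notation, conventions, and elementary results.}

\begin{data}\label{d1}
Let $k$, $U$, $P$, $I$, $A$, and $n$ be as above. Fix an inverse system for $A$, that is, a linear functional $\Phi:P_3\to k$ with kernel $I_3$. We write $\equiv$ for congruence modulo $I$. The pairing $U\times A_2\to k$ given by $\Phi$ is perfect, $\dim I_2=6$, and $\dim I_3=19$.

The {\it rank} of $z\in U$ is $\dim zA_1$, which is the rank of the bilinear form $(a,b)\mapsto\Phi(zab)$. It is positive if $z\ne0$. The {\it weak Lefschetz elements} are the linear forms of rank four. A nonzero $\lambda\in U^*$ is also regarded as a point of $\mathbb P^3$, and $g(\lambda)$ is the value of $g\in P$ at $\lambda$. An algebraic closure of $k$ is denoted $\bar k$.
\end{data}

\begin{observation}\label{oB}
Adopt Data~{\rm\ref{d1}}. The minimal resolution of $A$ has the form {\rm(\ref{betti})}, and $\dim P_3/UI_2=n-5$.
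\end{observation}

\begin{proof}
The resolution is self-dual and ends in $P(-7)$, so $\beta_{i,j}=\beta_{4-i,7-j}$. Since $I_1=0$, a nonzero $\beta_{i,j}$ with $1\le i\le 3$ has $j\ge i+1$ and, by duality, $j\le i+2$. Thus $I$ is generated by six quadrics and $n-6$ cubics. It follows that $\dim UI_2=25-n$ and $\beta_{2,3}=24-(25-n)=n-1$. Duality gives the rest.
\end{proof}

\begin{definition}
The {\it centroid} of $\Phi$ is
$$C=\{T\in\End_k(U)\mid (Ta)b\equiv a(Tb)\text{ for all }a,b\in U\}.$$
\end{definition}

Thus an element of $C$ may be moved from one factor of $\Phi(abc)$ to any other. In particular, for $z\in U$, the space $\{a\in U\mid az\equiv0\}$ is stable under $C$. The formation of $C$ commutes with field extension.

\begin{lemma}\label{lC}
Adopt Data~{\rm\ref{d1}}. Then $C$ is a commutative subalgebra of $\End_k(U)$, and $n=5+\dim C$.
\end{lemma}

\begin{proof}
For $T,T'\in C$, each of $\Phi((TT'a)bc)$, $\Phi((T'Ta)bc)$, and $\Phi(a(T'Tb)c)$ is equal to $\Phi(a(Tb)(T'c))$. Hence $TT'=T'T\in C$.

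Every bilinear form on $U\times A_2$ is $(a,h)\mapsto\Phi((Ta)h)$ for a unique $T\in\End_k(U)$. It factors through $P_3/UI_2$ exactly when $\Phi((Ta)bc)$ is symmetric in $a,b,c$, that is, when $T\in C$. So $C\cong(P_3/UI_2)^*$, and Observation~\ref{oB} applies.
\end{proof}

\section{The matrix $\SM$.}\label{sSM}

\begin{data}\label{d2}
Adopt Data~\ref{d1} and suppose that $x$ is a weak Lefschetz element. Extend $x$ to a basis $x,y_1,y_2,y_3$ of $U$, read the subscripts modulo three, and put $\bar U=U/kx$. For $a,b\in U$, define $\la a,b\ra\in k$ and $a*b\in U$ by
$$\la a,b\ra=\Phi(xab)\quad\text{and}\quad x(a*b)\equiv ab.$$
The form $\la-,-\ra$ is nondegenerate; let $H$ be the hyperplane $x^\perp$. The product $*$ is commutative with identity $x$, but it need not be associative. Since $\la a*b,c\ra=\Phi(abc)$, the operator $m_a:b\mapsto a*b$ is self-adjoint. The quadrics
$$q(a,b)=ab-x(a*b)$$
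lie in $I$, and $q$ induces a map $\Sym_2\bar U\to I_2$. This map is injective, as one sees modulo $x$, and so it is an isomorphism. Finally, put
\begin{equation}\label{eSM}
\SM(a\wedge b,c\wedge d)=\la a*c,b*d\ra-\la a*d,b*c\ra=\la c,[m_a,m_b]d\ra .
\end{equation}
This vanishes if any argument is $x$, and it defines a symmetric bilinear form on $\bigwedge^2\bar U$. We also write $\SM$ for its matrix in the basis $\{\bar y_{i+1}\wedge\bar y_{i+2}\}$.
\end{data}

\begin{proposition}\label{pSM}
Adopt Data~{\rm\ref{d2}}. The map $C\to U$, $T\mapsto Tx$, is injective, and $\dim C$ is $4$, $2$, or $1$ according as the rank of $\SM$ is zero, one, or at least two. If $\SM=0$, then $*$ is associative.
\end{proposition}

\begin{proof}
If $T\in C$, then $x(Ta)\equiv(Tx)a$, so $T=m_{Tx}$. An operator $m_u$ lies in $C$ if and only if $(u*a)*b=a*(u*b)$ for all $a$ and $b$. This says that $[m_a,m_b]u=0$ for all $a$ and $b$, or, by (\ref{eSM}), that $\bar U\wedge\bar u\subseteq\ker\SM$. Now $k\bar u\mapsto\bar U\wedge\bar u$ is a bijection from the one-dimensional subspaces of $\bar U$ to the two-dimensional subspaces of $\bigwedge^2\bar U$. So the admissible $\bar u$ form a space of dimension $3$, $1$, or $0$ in the three cases. If $\SM=0$, then every $u$ is admissible, and this is the associative law.
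\end{proof}

\section{The dimension of the centroid.}

\begin{lemma}\label{l4}
Adopt Data~{\rm\ref{d1}} with $k=\bar k$. Up to scalars, at most four linear forms have rank one.
\end{lemma}

\begin{proof}
Suppose that $z_1,\dots,z_5$ have rank one and no two are proportional. Write $\Phi(z_iab)=\lambda_i(a)\lambda_i(b)$. No two of the $\lambda_i\in U^*$ are proportional. Computing $\Phi(z_iz_jb)$ in two ways gives $\lambda_i(z_j)\lambda_i=\lambda_j(z_i)\lambda_j$, so $\lambda_i(z_j)=0$ for $i\neq j$. Hence $z_1,z_2,z_3$ lie in the two-dimensional space $\ker\lambda_4\cap\ker\lambda_5$. But they are linearly independent, because three distinct points impose independent conditions on quadrics.
\end{proof}

\begin{lemma}\label{lW}
Adopt Data~{\rm\ref{d1}} with $k=\bar k$. If $\dim C\ge3$, then $A$ has a weak Lefschetz element.
\end{lemma}

\begin{proof}
Some $x\in U$ has $x^2\not\equiv0$. Otherwise the trilinear form $\Phi(abc)$ would be alternating, and an alternating trilinear form on a four-dimensional space has a nonzero kernel. By Lemma~\ref{l4}, a general $x$ therefore has these three properties: its rank is as large as possible, $x^2\not\equiv0$, and $K=\{z\in U\mid xz\equiv0\}$ contains no form of rank one. We show that $K=0$.

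First, $K\cdot K\equiv0$. This is the usual argument for spaces of matrices of bounded rank \cite{Fl}. Take $z,z'\in K$, $u\in U$, and a basis of a complement to $K$. Adjoin $z$ to this basis to index the rows, and $z'$ to index the columns, of a minor of the form $\Phi((x+tu)ab)$. The minor vanishes for all $t$, because the rank of $x$ is maximal. Its coefficient of $t$ is a nonzero constant times $\Phi(uzz')$. So $zz'\equiv0$.

Suppose that $0\ne z\in K$. Then $z$ kills $K+Cx$ and has rank at least two, so $\dim(K+Cx)\le2$. Since $x\notin K$, we get $K=kz$. Since $\dim Cx<\dim C$, some nonzero $T\in C$ has $Tx=0$. Then $x(TU)\equiv(Tx)U=0$, so $TU=kz$. But $(TU)(\ker T)\equiv0$ and $\dim\ker T=3$. Thus $z$ has rank one, a contradiction.
\end{proof}

\begin{theorem}\label{tri}
Adopt Data~{\rm\ref{d1}}. Exactly one of the following statements holds.
\begin{enumerate}[\rm(a)]
\item $\dim C=4$, $n=9$, and $A$ has a weak Lefschetz element.
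\item $\dim C=2$, $n=7$, and $C$ contains an operator of rank one.
\item $C=k$ and $n=6$.
\end{enumerate}
\end{theorem}

\begin{proof}
The values of $n$ come from Lemma~\ref{lC}. Suppose that $\dim C\geq3$. Lemma~\ref{lW} and Proposition~\ref{pSM}, applied over $\bar k$, show that $\dim C=4$ and that $U\otimes\bar k$ is free of rank one over $C\otimes\bar k$. So $U$ is projective of rank one over the Artinian ring $C$, and $U=Cx$ for some $x$. If $xz\equiv0$, then $(Cx)z\equiv0$ and $z=0$. Thus $x$ is a weak Lefschetz element.

Suppose that $\dim C=2$. Then $C=k[T]$, and the invariant factors of $T$ have degrees $(1,1,2)$ or $(2,2)$. In the first case, $T$ minus some scalar has rank one. In the second case, $U$ is a free $C$-module, with basis $u_1,u_2$, say. The spaces $\Sym^C_2U$ and $\Sym^C_3U$ are then quotients of $P_2$ and $P_3$ of dimensions $6$ and $8$ over $k$, and $\Phi$ factors through the latter. The image of $I_2$ in the former is the $C$-submodule $N=\{h\mid\Phi(hU)=0\}$, and $\dim N=6-\dim A_2=2$. The image of $UI_2$ in $\Sym^C_3U$ is $u_1N+u_2N$, which has dimension at most four. So $\dim C=\dim P_3/UI_2\ge4$, a contradiction.
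\end{proof}

\section{Sums of linked perfect ideals.}

We recall the basic facts about linkage from \cite{PS}; see also \cite{U}. Let $J$ be a homogeneous perfect ideal of $P$ of grade three. Let $\fa\subsetneq J$ be generated by a regular sequence of three forms whose degrees add up to $e$, and put $J'=\fa:J$. Then $J'$ is perfect of grade three, $\fa:J'=J$, and $J'/\fa\cong\Ext^3_P(P/J,P(-e))$. The link is {\it geometric} if $J\cap J'=\fa$.

\begin{lemma}\label{lL}
Adopt Data~{\rm\ref{d1}}. Let $J\subseteq I$ be a perfect ideal of grade three that is minimally generated by $m\ge4$ quadrics. Let $\fa\subseteq J$ be generated by a regular sequence of forms of degrees $2,2,3$, and put $J'=\fa:J$. Assume that $I\subseteq J+J'$. Then the link is geometric and $I=J+J'$. The minimal resolution $G$ of $P/J$ has ranks $(1,m,n-1,n-m)$, and the minimal resolution of $A$ is the mapping cone of a map from the shifted dual of $G$ to $G$.
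\end{lemma}

\begin{proof}
The submodule $(J\cap J')/\fa$ of $P/\fa$ is killed by $I$, and $P/\fa$ has positive depth; so $J\cap J'=\fa$. The exact sequence
$$0\to P/\fa\to P/J\oplus P/J'\to P/(J+J')\to0$$
embeds the nonzero module $P/(J+J')$ in the first local cohomology module of $P/\fa$, whose socle lies in degree $2+2+3-4=3$. So $P/(J+J')$ is a quotient of $A$ in which the socle of $A$ survives. Hence $I=J+J'$.

Now $I/J\cong J'/\fa\cong\Ext^3_P(P/J,P(-7))$. This module has $n-m$ minimal generators and is minimally resolved by the shifted dual of $G$. That gives the ranks of $G$. Lift the inclusion $I/J\subseteq P/J$ to the resolutions. The mapping cone resolves $A$ and has the ranks of (\ref{betti}), so it is minimal.
\end{proof}

\section{The case when there are nine generators.}

\begin{theorem}\label{t9}
Assume that $n=9$ and adopt Data~{\rm\ref{d2}}, as Theorem~{\rm\ref{tri}} allows. Put $J=(I_2)$. Then $I=J+(x^2H)$, and the hypotheses of Lemma~{\rm\ref{lL}} hold for $J$ and a suitable $\fa$.
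\end{theorem}

\begin{proof}
By Proposition~\ref{pSM}, $R=(U,*)$ is a commutative ring; we write $1$ for its identity. The homomorphism $\varphi:P\to R[t]$ given by $u\mapsto ut$ kills every $q(a,b)$, and $(P/J)_j$ is spanned by $x^{j-1}U$ for $j\ge1$. Hence $\varphi$ identifies $P/J$ with $k\oplus tR[t]$. So $P/J$ has dimension one and $x$ is regular on it, and $J$ is perfect of grade three. Also $I_3=J_3\oplus x^2H$, so $I=J+(x^2H)$.

The hyperplane $H$ contains no nonzero ideal of $R$, because $\la c,R\ra=\la c*R,1\ra$. We claim that $H*H$ spans $R$. If $c$ is orthogonal to $H*H$, then $c*H\subseteq H^\perp=k1$. So $c$ is not a unit, and therefore $c*H=0$. Then $c\in H^\perp=k1$, so $c=0$.

The kernel of $\Sym_2H\to R$ therefore has a basis $f_1,f_2$. Suppose these quadrics have a common factor $h\in H$. Then the annihilator of $h$ in $R$ contains a two-dimensional subspace of $H$. This annihilator is an ideal, so it is not contained in $H$, and it has dimension three. But then $h*R=kh$ is a nonzero ideal in $H$, which is impossible. Thus $f_1,f_2$ is a regular sequence, and $(\Sym H)/(f_1,f_2)$ has Hilbert function $1,3,4,4,\dots$. So $\varphi$ identifies this ring with
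$$S=k\oplus Ht\oplus t^2R[t].$$

Choose $w\in U\setminus H$. Then $P/(f_1,f_2)=S[w]\subseteq R[t,w]$, where $w$ is an indeterminate. Let $w_0$ denote the same vector regarded as an element of $R$, and put $\epsilon=w-w_0t$. Since $\varphi$ is the substitution $w\mapsto w_0t$, the image of $J$ in $S[w]$ is $S[w]\cap\epsilon R[t,w]$. This ideal contains the non-zerodivisor $t^2\epsilon$. Lift $t^2\epsilon$ to a cubic $f_3\in J$ and put $\fa=(f_1,f_2,f_3)$.

Let $\epsilon p$ be in $S[w]$, with $p\in R[t,w]$. Setting $t=0$ shows that $p\in k[w]+tR[t,w]$. So, for $h\in H$, the element $htp$ lies in $S[w]$, and
$$(ht^3)(\epsilon p)=(t^2\epsilon)(htp)\in t^2\epsilon\,S[w].$$
Thus $Ht^3$ lies in the image of $\fa:J$. Modulo $J$, the space $Ht^3$ is $x^2H$. Hence $I\subseteq J+(\fa:J)$.
\end{proof}

\section{The case when there are seven generators.}

We use a standard fact about complete intersections \cite{W}, \cite[Section~2.3]{BH}. Let $v$ be the column of variables of a polynomial ring and let $M$ be a square matrix of linear forms. If the entries of $Mv$ form a regular sequence, then $\det M$ is not in the ideal that they generate.

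\begin{theorem}\label{t7}
Adopt Data~{\rm\ref{d1}} with $n=7$. There are a linear form $\ell$, a column $v$ of three independent linear forms, and a $3\times3$ matrix $M$ of linear forms such that, with $g=Mv$,
$$I=(\ell v_1,\ \ell v_2,\ \ell v_3,\ g_1,\ g_2,\ g_3,\ \det M).$$
The hypotheses of Lemma~{\rm\ref{lL}} hold for $J=(\ell v_1,\ell v_2,\ell v_3,g_1,g_2)$ and $\fa=(g_1,g_2,\ell g_3)$.
\end{theorem}

\begin{proof}
Let $T\in C$ have rank one, let $\ell$ span its image, and let $v_1,v_2,v_3$ be a basis of $V=\ker T$. Then $\ell V\subseteq I$, so $\ell$ has rank one. Choose $\lambda\in U^*$ with kernel $V$ and scale $\ell$ so that
$$\Phi(\ell h)=h(\lambda)\quad\text{for all }h\in P_2.$$
In particular, $I_2$ vanishes at $\lambda$; that is, $I_2\subseteq(V)$. Since $\dim P_3/UI_2=2$, a cubic lies in $UI_2$ if and only if it lies in $I$ and vanishes at $\lambda$.

\smallskip\noindent{\it The scheme $B\subseteq\mathbb P^3$ defined by $I_2$ is the reduced point $\lambda$.} Otherwise, over $\bar k$, it contains a subscheme $Z$ of length two. The space of cubics vanishing on $Z$ contains $UI_2$ and has the same codimension. So it equals $UI_2$ and lies in $I$. Then every linear form vanishing on $Z$ lies in $I$, which is impossible.

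\smallskip\noindent{\it The matrix $M$.} Differentiation at $\lambda$ is the map $I_2\to V$ that sends $\sum h_jv_j$ to $\sum h_j(\lambda)v_j$. It is onto because $B$ is a reduced point, and its restriction to $\ell V$ is zero or bijective. In either case, $\ell V$ has a complement in $I_2$ with a basis $g_1,g_2,g_3$ that maps to $v_1,v_2,v_3$. Write $g=Mv$; then $M(\lambda)$ is the identity matrix.

Now subtract $\Phi(\det M)\,\ell$ from the entry $M_{11}$. This changes $g_1$ by a multiple of $\ell v_1$. The cofactor $\Delta$ of $M_{11}$ has $\Phi(\ell\Delta)=\Delta(\lambda)=1$, so the new matrix $M$ has $\det M\in I$.

We claim that $M(\lambda)$ is still invertible. If not, then $\ell(\lambda)\ne0$ and $\det M\in UI_2$. In the polynomial ring $P/(\ell)$, the $v_i$ are then variables, $g_1,g_2,g_3$ is a regular sequence because $B$ misses the plane $\ell=0$, and $\det M\in(g_1,g_2,g_3)$. This contradicts the fact quoted above. So $\det M\notin UI_2$, and the seven listed forms generate $I$.

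\smallskip\noindent{\it The link.} The sequence $\ell,g_1,g_2$ is regular. Otherwise it would vanish on a curve, and $g_3$ would cut out on that curve a subscheme of $B$ of length at least two. The sequence $g_1,g_2,g_3$ is also regular. Indeed, a curve on which it vanishes would meet the plane $\ell=0$ in a point of $B$, and so would pass through $\lambda$; but $\lambda$ is an isolated zero of $g$, since $M(\lambda)$ is invertible. Hence $g_1,g_2,\ell g_3$ is a regular sequence in $J$. Moreover $J:\ell=(V)$, and the exact sequence
$$0\to (P/(V))(-1)\xrightarrow{\ \ell\ }P/J\to P/(\ell,g_1,g_2)\to0$$
shows that $J$ is perfect of grade three. Finally, $g_3\in\fa:J$, and $\det M\in\fa:J$ because $(\det M)v=\adj(M)g$. So $I\subseteq J+(\fa:J)$.
\end{proof}

\begin{example}
Let $x,y,z,w$ be a basis for $U$. Suppose that $\Phi(x^3)=\Phi(yzw)=1$ and that $\Phi$ kills the other monomials. The construction gives $\ell=x$, $v=(y,z,w)\tr$, and $M=\diag(y-x,z+x,w+x)$. In characteristic two this is the algebra of \cite{K} that has no weak Lefschetz element.
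\end{example}

\section{The case when there are six generators.}

\begin{lemma}\label{l5}
Adopt Data~{\rm\ref{d1}} with $n=6$. There is a five-dimensional subspace $W$ of $I_2$ such that the space of linear syzygies $\Sigma=\ker(U\otimes I_2\to P_3)$ lies in $U\otimes W$.
\end{lemma}

\begin{proof}
The assertion is that the contraction map $U^*\otimes\Sigma\to I_2$ has rank at most five, so we may assume that $k=\bar k$. Let $\Phi$ vary in the open subset $\mathcal O$ of $P_3^*$ on which $I_1=0$ and $\dim UI_2=19$. The spaces $I_2$ and $\Sigma$ form vector bundles of ranks six and five on $\mathcal O$. So the assertion is a closed condition on $\mathcal O$, and it suffices to check it on a dense subset.

Suppose that $\Phi\in\mathcal O$ has the form $\Phi(g)=\sum_{i=1}^5c_i\,g(\lambda_i)$, where $c_i\in k$ and the five points $\lambda_i$ are general. The ideal of these points lies in $I$. It contains a five-dimensional space $W$ of quadrics, and its cubics form a space of dimension $15$. So the kernel of $U\otimes W\to P_3$ has dimension at least $20-15=5$. This kernel is therefore all of $\Sigma$.

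It remains to see that such functionals are dense in $P_3^*$. We show that the differential of the map $(c_i,\lambda_i)_i\mapsto\Phi$ is onto when each $c_i$ is $1$ and the $\lambda_i$ are the four coordinate points and $(1,1,1,1)$. A cubic $g$ that is orthogonal to the image of this differential vanishes at the five points, as do its partial derivatives. The coordinate points force $g=\sum_ia_i\prod_{j\ne i}x_j$. The value of $g-\partial g/\partial x_i$ at $(1,1,1,1)$ is $a_i$. So $g=0$, in every characteristic.
\end{proof}

\begin{theorem}\label{t6}
Adopt Data~{\rm\ref{d1}} with $n=6$. Let $W$ be as in Lemma~{\rm\ref{l5}}, put $J=(W)$, and choose $f\in I_2\setminus W$. Then $I=J+(f)$, the quadric $f$ is regular on $P/J$, and $P/J$ is Gorenstein of codimension three.
\end{theorem}

\begin{proof}
We conclude as in \cite{EK}. Let $g_1,\dots,g_5$ be a basis for $W$. In a linear syzygy on $g_1,\dots,g_5,f$, the coefficient of $f$ is zero. So the five Koszul syzygies between $f$ and the $g_i$ are independent modulo the submodule generated by the linear syzygies. By (\ref{betti}), these two families generate all syzygies. In each generator the coefficient of $f$ lies in $J$, so $J:f=J$. The quotient of $P/J$ by the regular element $f$ is Artinian and Gorenstein. Hence $P/J$ is Gorenstein of dimension one.
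\end{proof}

This completes the proof of assertions (a)--(d) of Theorem~\ref{main}.

\section{The matrices in the minimal resolution.}\label{sM}

The Betti numbers are already known, so exactness is easy to check. We write the resolution in the self-dual form discussed in \cite{R}. In this section, an asterisk denotes the dual of a vector space, a free module, or a map.

\begin{lemma}\label{lX}
Adopt Data~{\rm\ref{d1}}. Let $d_1:F_1\to P$ be given by minimal homogeneous generators of $I$, and let $E$ be a vector space of dimension $n-1$. Let $X:P(-3)\otimes E\to F_1$ and $Y:P(-4)\otimes E^*\to F_1$ be homogeneous maps such that
\begin{enumerate}[\rm(i)]
\item $d_1X=0$ and $d_1Y=0$;
\item $X$ is injective on $E$, and $Y(t)\notin U\cdot X(E)$ for every nonzero $t\in E^*$; and
\item $XY^*+YX^*=0$.
\end{enumerate}
Then the minimal resolution of $A$ is
$$0\to P(-7)\xrightarrow{d_1^*}F_1^*(-7)
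\xrightarrow{\left[\begin{smallmatrix}Y^*\\X^*\end{smallmatrix}\right]}
\begin{matrix}P(-3)\otimes E\\\oplus\\P(-4)\otimes E^*\end{matrix}
\xrightarrow{[X\ \,Y]}F_1\xrightarrow{d_1}P.$$
\end{lemma}

\begin{proof}
By (i), (ii), and (\ref{betti}), $d_1$ and $[X\ Y]$ are the first two maps of a minimal resolution of $A$. The dual of that resolution is also a resolution, so the displayed sequence is exact at its two leftmost terms. It is a complex by (iii). Its terms are those of (\ref{betti}), so the only remaining homology module has Hilbert series zero.
\end{proof}

\subsection{Three operators.}\label{ops}

Adopt Data~\ref{d2}. For $a\in U$, let $D_a$ be the operator $a\otimes1-x\otimes m_a$ on $P\otimes U$. Put $D_i=D_{y_i}$ and $\Omega_i=[m_{y_{i+1}},m_{y_{i+2}}]$. Extend $\la-,-\ra$ and $q$ by $P$-linearity. For $u\in P\otimes U$ and $s,t\in P\otimes U^3$, define
\begin{gather*}
\grad u=(D_iu)_i,\qquad \curl s=(D_{i+1}s_{i+2}-D_{i+2}s_{i+1})_i,\qquad \dv s=\textstyle\sum_iD_is_i,\\
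s\cdot t=\textstyle\sum_i\la s_i,t_i\ra,\qquad \pi(s)=\sum_iq(y_i,s_i)\in P\otimes I_2.
\end{gather*}
Let $\mult$ denote the multiplication maps from $P\otimes U$ and $P\otimes I_2$ to $P$. The $D_i$ are self-adjoint, $[D_{i+1},D_{i+2}]=x^2\Omega_i$, and $\mult(D_ab)=q(a,b)$. It follows that
\begin{gather*}
\curl\grad u=x^2(\Omega_iu)_i,\qquad \dv\curl s=x^2\textstyle\sum_i\Omega_is_i,\qquad \mult\pi(s)=\mult\dv s,\\
\grad u\cdot t=\la u,\dv t\ra,\qquad \curl s\cdot t=-s\cdot\curl t.
\end{gather*}

Put $y=(y_1,y_2,y_3)$ and $N=(kx)^3+ky\subseteq U^3$. If $s$ is in $(kx)^3$ or $s=y$, then the image of $\curl s$ in $P\otimes\bar U^3$ is an alternating matrix times $\bar y$, so $\pi(\curl s)=0$. Hence $\pi\circ\curl$ induces a map
$$\Theta:P\otimes (U^3/N)\to P\otimes I_2,\quad\text{with}\quad \mult\Theta(s)=x^2\mult\textstyle\sum_i\Omega_is_i.$$
The restriction of $\Theta$ to $U^3/N$ is injective, because modulo $x$ it is the Koszul map $(\bigwedge^2\bar U\otimes\bar U)/\bigwedge^3\bar U\to\bar U\otimes\Sym_2\bar U$. Also $\grad x\in P\otimes N$, so $\dv$ maps $N^\perp$ into $P\otimes H$.

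All of these maps are explicit in the coefficients of $\Phi$. Indeed, if $\Phi_a$ is the matrix of the form $(b,c)\mapsto\Phi(abc)$, then $m_a$ has matrix $\Phi_x^{-1}\Phi_a$.

\subsection{Nine generators.}

\begin{theorem}\label{m9}
Adopt Data~{\rm\ref{d2}} with $n=9$. Lemma~{\rm\ref{lX}} applies with $F_1=P\otimes(I_2\oplus H)$, $E=U^3/N$, $E^*=N^\perp$, and
$$d_1(g,h)=g+x^2h,\qquad X(s)=(\Theta s,\ 0),\qquad Y(t)=(-x^2\pi(t),\ \dv t).$$
\end{theorem}

\begin{proof}
The generators come from Theorem~\ref{t9}. Every $\Omega_i$ is zero, so (i) follows from the identities of \ref{ops}. Modulo $x$, the map $\dv:N^\perp\to U\otimes H$ is the inclusion of $N^\perp$ in $H^3=\bar U\otimes H$; this and the injectivity of $\Theta$ give (ii).

A functional on $I_2\oplus H$ has the form $(\pi(s),h)\mapsto r\cdot s+\la u,h\ra$ for some $r\in U^3$ and $u\in U$. The map $X^*$ sends it to $-\curl r$, and $Y^*$ sends it to $\grad u-x^2r$. So $XY^*$ sends it to $(-x^2\pi(\curl r),0)$, and $YX^*$ sends it to $(x^2\pi(\curl r),0)$. This proves (iii).
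\end{proof}

\subsection{Seven generators.}

The proof of Theorem~\ref{t7} constructs $\ell$, $v$, and $M$ from $\Phi$ by linear algebra. For a column $a$ of length three, let $[a]$ be the alternating matrix with $[a]b=a\times b$. We write $\mathbf 1$ for an identity matrix.

\begin{theorem}\label{m7}
In the notation of Theorem~{\rm\ref{t7}}, Lemma~{\rm\ref{lX}} applies with
$$d_1=\begin{bmatrix}\ell v\tr& g\tr&\det M\end{bmatrix},\quad
X=\begin{bmatrix}[v]&-M\tr\\0&\ell\mathbf 1\\0&0\end{bmatrix},\quad
Y=\begin{bmatrix}0&0\\-\adj(M)\tr&[g]\\v\tr&0\end{bmatrix}.$$
\end{theorem}

\begin{proof}
Condition (i) is immediate. The columns of $X$ are independent over $k$. The last four rows of $X$ vanish modulo $\ell$ and its last row is zero. So (ii) holds because the $v_i$ are independent and the $g_i$ are independent modulo $\ell$. The identity $M\tr[Mv]=[v]\adj M$ gives $XY\tr=\diag(0,-\ell[g],0)$. This matrix is alternating, so (iii) holds.
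\end{proof}

\subsection{Six generators.}

We use the Buchsbaum--Eisenbud theorem \cite{BE}: the minimal resolution of a Gorenstein quotient of codimension three can be written with an alternating middle matrix, and with the last map the transpose of the first.

\begin{theorem}\label{m6}
Adopt the notation of Theorem~{\rm\ref{t6}}.
\begin{enumerate}[\rm(a)]
\item Up to a scalar, there is exactly one nonzero alternating map $L:I_2^*\to U\otimes I_2$ with $\mult\circ L=0$. Its kernel is spanned by a functional $\delta$, and $W=\ker\delta$. If $g=[g_1\ \cdots\ g_5]$ is a basis for $W$, then $L=\diag(L_0,0)$ in the basis $g_1,\dots,g_5,f$, and Lemma~{\rm\ref{lX}} applies with
$$d_1=\begin{bmatrix}g&f\end{bmatrix},\qquad X=\begin{bmatrix}L_0\\0\end{bmatrix},\qquad Y=\begin{bmatrix}-f\mathbf 1\\g\end{bmatrix}.$$
\item Suppose that $x$ is a weak Lefschetz element. Identify $\sigma\in I_2^*$ with the symmetric matrix $(\sigma(q(y_i,y_j)))$, and regard $y$ as a column. Then one may take
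$$L(\sigma)=\Theta(\sigma\,\SM\,y)\quad\text{and}\quad\delta=\adj\SM.$$
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The row $g$ has five independent linear syzygies. So, by \cite{BE}, $P/J$ has a resolution
$$0\to P\xrightarrow{g\tr}P^5\xrightarrow{L_0}P^5\xrightarrow{g}P$$
in which $L_0$ is an alternating matrix of linear forms. Thus $\diag(L_0,0)$ has the properties required of $L$, and (i)--(iii) are immediate. By Lemma~\ref{l5}, any other solution is $\diag(L_0Q,0)$ for a constant matrix $Q$. Since $gL_0Q=0$ and $L_0Q$ is alternating, $L_0Qg\tr=0$. So $Qg\tr$ is a multiple of $g\tr$, and $Q$ is a scalar matrix.

(b) Let $L$ be defined by the displayed formula. Put $\gamma_i=\sum_j\SM_{ij}y_j$. Then (\ref{eSM}) says that
$$\la c,\Omega_id\ra=\det(\gamma_i,c,d),$$
where determinants are computed in $\bar U$. The symmetry of $\sigma$ gives $\sum_{i,j}\sigma_{ij}\Omega_i\gamma_j=0$, so $\mult\circ L=0$. Furthermore, $L(\sigma)=0$ exactly when $\sigma\,\SM$ is a scalar matrix. Since $\SM$ has rank at least two, $L$ is nonzero and kills the nonzero matrix $\adj\SM$. It remains to show that $L$ is alternating.

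The matrices $\nu\nu\tr$, for $\nu\in k^3=\bar U^*$, span $I_2^*$. Given $\nu$ and $\nu'$, put
$$b=\textstyle\sum_i(\nu\times\nu')_i\,y_i,\qquad b_i=b*y_i,\qquad\gamma=\sum_i\nu(\gamma_i)y_i.$$
The value of $\nu'{\nu'}\tr$ on $L(\nu\nu\tr)$ is
$$\nu'(D_b\gamma)=(\nu\tr\SM\,\nu')\,b-\Big(\sum_i\nu(\gamma_i)\nu'(b_i)\Big)x.$$
This is zero when $\nu=\nu'$. Interchanging $\nu$ and $\nu'$ changes the sign of $b$. So the sum of the two values is $-x$ times
\begin{align*}
\sum_i\big(\nu(\gamma_i)\nu'(b_i)-\nu'(\gamma_i)\nu(b_i)\big)
&=\sum_i\det(\gamma_i,b_i,b)=\sum_i\la b_i,\Omega_ib\ra\\
&=\sum_i\big(\Phi(b_iy_{i+1}b_{i+2})-\Phi(b_ib_{i+1}y_{i+2})\big).
\end{align*}
The last sum is zero, as one sees by replacing $i$ with $i+1$ in its first term.
\end{proof}

\end{document}
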